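\documentclass{article}
\usepackage{amsmath}

\begin{document}
\title{Quantum electrodynamics in nonstationary squeezed vacua:
Extremal electron mass shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Through its pair correlations, a squeezed vacuum can lower the electron mass as
well as raise it. For a time average with weight $1/[\pi\tau\cosh(t/\tau)]$, the
smallest mass shift that any state of light can produce is shown to be
$-2\int_0^\infty d\omega\,\rho(\omega)/(e^{2\pi\tau\omega}+1)$, where $\rho$ is
the spectral density of the electron's zero-point kinetic energy. It is attained
for the squeeze parameter $\tanh s(\omega)=e^{-\pi\tau\omega}$, whatever $\rho$
is. At order $\alpha$ in relativistic QED this gives
$\delta m/m=-\alpha/(24\pi m^2\tau^2)$. In the dipole model the minimum is
evaluated to all orders in $\alpha$. For general weights, the largest and the
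smallest order-$\alpha$ shift at a given field energy are determined, together
with the squeezed vacua that produce them.
\end{abstract}
\vspace{1cm}
PACS:\\
12.20.-m Quantum electrodynamics\\
42.50.Dv Nonclassical states of the electromagnetic field\\ \\

Unlike the photons of a heat bath, those of a squeezed vacuum come in pairs with
a definite phase \cite{loudon}. The field fluctuations therefore depend on time,
and for part of the time they are smaller than in the ordinary vacuum. Radiative
corrections inherit both properties.

Shifts of the electron mass are known for thermal radiation \cite{thermal}, for
laser fields \cite{kibble} and for nonthermal fluctuations \cite{hagelstein}.
For the squeezed vacuum, Putz and Svozil \cite{putz} (see also \cite{svozil})
derived
\begin{equation}
\delta m/m=\alpha(2/\pi)(\Omega/m)^2\sinh^2 s
\label{ps}
\end{equation}
from the mean photon number, and left the nonstationary effects open. Later work
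has treated the cycle-averaged ponderomotive energy of multimode squeezed light
\cite{tzur}, Compton scattering in a squeezed vacuum \cite{dipiazza}, and the
reduced velocity dispersion of a charge in a band of squeezed modes \cite{wu}.
Limits on such reductions are called quantum inequalities. The general ones
\cite{eveson,marecki} need not be optimal. Optimal ones have been found for a
single mode \cite{korolov} and for two-dimensional conformal fields
\cite{flanagan,hollands}, and one was conjectured in \cite{ffr} for the square
of a massless field in four dimensions.

Here, the time dependence is kept and the mass shift is optimized over the state
of the field. The first result, Eq.~(\ref{fermi}), is an optimal bound for an
arbitrary spectral density. It thus remains optimal when radiation reaction is
included to all orders, Eq.~(\ref{digamma}). The second result,
Eqs.~(\ref{energy}) and (\ref{extreme}), is the exact range of the shift at a
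given field energy. To my knowledge both are new.

We begin with a mass shift which is local in space and time. Units are such that
$\hbar=c=1$ and $\alpha=e^2/4\pi$. Let the incoming electron be at rest, with
density $n_0$ and wave function $\psi_0=\sqrt{n_0}\,(u,0)^Te^{-imt}$,
$u^\dagger u=1$; other momenta follow by a boost. The ratio
$\overline\psi\psi/\psi^\dagger\psi$ is the rate of the electron's proper time,
which is $1-K/m$ for a small kinetic energy $K$. We therefore define
\begin{equation}
\delta m(x)=\frac{m}{n_0}\,\langle\psi^\dagger(x)(1-\gamma^0)\psi(x)\rangle .
\label{def}
\end{equation}
The brackets stand for the contribution of the electron, without the Dirac sea,
minus the same contribution in the photon vacuum. This quantity is gauge
invariant, and it will be seen to agree with the self energy.

In the radiation gauge the incoming field is
\begin{gather*}
\vec A(x)=\int\frac{d^3k}{(2\pi)^{3/2}\sqrt{2\omega}}
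\left[\vec a(\vec k)\,e^{i\vec k\cdot\vec x-i\omega t}+{\rm h.c.}\right],
\qquad \omega=|\vec k|,\\
[a_i(\vec k),a_j^\dagger(\vec k')]
=(\delta_{ij}-k_ik_j/\omega^2)\,\delta^3(\vec k-\vec k').
\end{gather*}
To order $e^2$, the terms without incoming photon operators cancel in the
subtraction. It suffices to solve the Dirac equation in a $c$-number potential
and then to replace $A_iA_j$ by $\langle:\!A_iA_j\!:\rangle$. Since
$(1-\gamma^0)\psi_0=0$, only the lower components of the first-order correction
$\psi_1$ are needed. For a Fourier component
$\vec\epsilon\,e^{i\vec k\cdot\vec x-ik_0t}$ with $k_0=\pm\omega$, the upper and
lower amplitudes $\varphi$ and $\chi$ of $\psi_1/\sqrt{n_0}$ obey
\[
k_0\varphi=\vec\sigma\cdot\vec k\,\chi,\qquad
(2m+k_0)\chi=\vec\sigma\cdot\vec k\,\varphi-e\,\vec\sigma\cdot\vec\epsilon\,u .
\]
Because $(\vec\sigma\cdot\vec k)^2=k_0^2$, the solution is
$\chi=-e\,\vec\sigma\cdot\vec\epsilon\,u/2m$ for every $k$. By superposition,
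the lower components of $\psi_1$ are
$-\sqrt{n_0}\,(e/2m)\,\vec\sigma\cdot\vec A(x)\,u\,e^{-imt}$. Hence
\begin{equation}
\delta m(x)=\frac{e^2}{2m}\,\langle:\!\vec A(x)^2\!:\rangle .
\label{local}
\end{equation}
The on-shell self energy density
$-e\langle\overline\psi_0\,\vec\gamma\cdot\vec A\,\psi_1\rangle/n_0$ has the
same value. Equation (\ref{local}) is the familiar ponderomotive expression
\cite{kibble,hagelstein}. The derivation shows that at order $\alpha$ it holds
at every point and in every state, without an expansion in $\omega/m$.

Now fix $\vec x$ and write $\vec X=-e\vec A/\sqrt{2m}$. Collecting the modes of
equal frequency, we have
\begin{gather}
\delta m(t)=\langle:\!\vec X(t)^2\!:\rangle,\qquad
\vec X(t)=\int_0^\infty d\omega\left[\vec Y(\omega)e^{-i\omega t}
+\vec Y^\dagger(\omega)e^{i\omega t}\right],\nonumber\\
[Y_i(\omega),Y_j^\dagger(\omega')]
=\tfrac13\,\delta_{ij}\,\rho(\omega)\,\delta(\omega-\omega'),\qquad
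[Y_i(\omega),Y_j(\omega')]=0,
\label{ccr}
\end{gather}
where the angular integration gives
\begin{equation}
\rho(\omega)=\frac{\alpha\,\omega}{\pi m}.
\label{ohm}
\end{equation}
The operators $c_i=(3/\rho)^{1/2}Y_i$ are canonically normalized. They
annihilate the three electric dipole waves centered at $\vec x$.

A homogeneous and isotropic squeezed vacuum is annihilated by all the operators
$\vec a(\vec k)\cosh s(\omega)+\vec a^\dagger(-\vec k)\sinh s(\omega)$. It is
then annihilated by $\vec Y\cosh s+\vec Y^\dagger\sinh s$ for every $\vec x$, so
that
\begin{align*}
\langle\vec Y^\dagger(\omega)\cdot\vec Y(\omega')\rangle
&=\rho\,\sinh^2s\;\delta(\omega-\omega'),\\
\langle\vec Y(\omega)\cdot\vec Y(\omega')\rangle
&=-\rho\,\sinh s\cosh s\;\delta(\omega-\omega'),
\end{align*}
and
\begin{equation}
\delta m(t)=2\int_0^\infty d\omega\,\rho(\omega)
\left[\sinh^2s(\omega)-\sinh s(\omega)\cosh s(\omega)\cos2\omega t\right].
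\label{homog}
\end{equation}
With the photon density $\Omega\sinh^2s\;\delta(\omega-\Omega)$ of \cite{putz},
the first term reproduces (\ref{ps}). The second term is absent from (\ref{ps}),
although its integrand has the larger amplitude for every $s\ne0$.

At a single instant, (\ref{homog}) is not bounded below. We therefore consider
the averages
\[
\delta m[f]=\int dt\,f(t)\,\delta m(t),
\]
where $f$ is smooth, and $f$ and all its derivatives are integrable. With
$\hat f(\nu)=\int dt\,f(t)e^{i\nu t}$, $\vec Y=\vec Y(\omega)$ and
$\vec Y'=\vec Y(\omega')$, the average is the expectation value of
\begin{equation}
M_f=\int_0^\infty\!\!\!\int_0^\infty d\omega\,d\omega'
\left\{2\hat f(\omega-\omega')\,\vec Y^\dagger\cdot\vec Y'
+\left[\hat f(\omega+\omega')\,\vec Y^\dagger\cdot\vec Y'^\dagger
+{\rm h.c.}\right]\right\}.
\label{mf}
\end{equation}
If $\rho\le{\rm const}\cdot\omega$, then
$|\langle M_f\rangle|\le{\rm const}\cdot(1+E)$ in a state $\Psi$ of mean field
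energy $E$. For the first term this is Plancherel's theorem. For the pair terms
it follows from the Schwarz inequality, from
$\|c^\dagger(h)\Psi\|^2\le\|h\|^2+E\|h/\sqrt\omega\|^2$, and from the
convergence of $\iint(1+\omega)|\hat f(\omega+\omega')|^2d\omega\,d\omega'$.
The operator identities below may thus be checked on states with finitely many
photons in smooth wave packets. They extend by continuity to all states of
finite energy.

The first result uses only (\ref{ccr}), and not the form (\ref{ohm}) of $\rho$.
Take the normalized weight
\[
f_\tau(t)=\frac{1}{\pi\tau\cosh(t/\tau)},\qquad
\hat f_\tau(\nu)=\frac{1}{\cosh(\pi\tau\nu/2)} .
\]
Abbreviate $\xi=\pi\tau\omega/2$ and $\xi'=\pi\tau\omega'/2$, and introduce
\[
\vec B=e^{\xi}\,\vec Y+e^{-\xi}\,\vec Y^\dagger,\qquad
G(\omega,\omega')=\frac{1}{\cosh(\xi+\xi')\cosh(\xi-\xi')} .
\]
In the product
\[
\vec B^\dagger\cdot\vec B'
=e^{\xi+\xi'}\vec Y^\dagger\cdot\vec Y'
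+e^{-\xi-\xi'}\vec Y\cdot\vec Y'^\dagger
+e^{\xi-\xi'}\vec Y^\dagger\cdot\vec Y'^\dagger
+e^{\xi'-\xi}\vec Y\cdot\vec Y',
\]
normal ordering of the second term produces
$e^{-2\xi}\rho(\omega)\delta(\omega-\omega')$. Since $G$ is symmetric, the
remaining operators may be symmetrized in $\omega$ and $\omega'$ under the
integral. They then become
\[
2\cosh(\xi+\xi')\,\vec Y^\dagger\cdot\vec Y'
+\cosh(\xi-\xi')\,[\vec Y^\dagger\cdot\vec Y'^\dagger+{\rm h.c.}],
\]
which after multiplication by $G$ is the integrand of (\ref{mf}). The kernel $G$
is positive, because
\[
G=\frac{2}{\cosh2\xi+\cosh2\xi'}
=2\int_0^\infty dq\;e^{-q\cosh2\xi}\,e^{-q\cosh2\xi'} .
\]
With $\vec R(q)=\int_0^\infty d\omega\,e^{-q\cosh2\xi}\vec B(\omega)$ and
$e^{-2\xi}/\cosh2\xi=2/(e^{4\xi}+1)$, we obtain the identity
\begin{equation}
M_{f_\tau}=2\int_0^\infty dq\;\vec R^\dagger(q)\cdot\vec R(q)
-2\int_0^\infty\frac{\rho(\omega)\,d\omega}{e^{2\pi\tau\omega}+1}.
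\label{sos}
\end{equation}

The first term is nonnegative. It vanishes in the state annihilated by all
$\vec B(\omega)$, which is the squeezed vacuum with
\begin{equation}
\tanh s(\omega)=e^{-\pi\tau\omega},\qquad
\sinh^2s(\omega)=\frac{1}{e^{2\pi\tau\omega}-1}.
\label{planck}
\end{equation}
Like the states of \cite{putz}, it fills all of space, but its value of
$\delta m[f_\tau]$ is also approached at finite energy. To see this, divide
$[\varepsilon,1/\varepsilon]$ into bins of width $\Delta$. In each bin, squeeze
the normalized modes $\Delta^{-1/2}\int_{\rm bin}c_i\,d\omega$ with the
parameter (\ref{planck}). As $\Delta\to0$, the expectation value of (\ref{mf})
is a Riemann sum which tends to
\[
2\int_\varepsilon^{1/\varepsilon}d\omega\,\rho
\left[\frac{1}{e^{2\pi\tau\omega}-1}-\frac{1}{\sinh2\pi\tau\omega}\right]
=-2\int_\varepsilon^{1/\varepsilon}\frac{\rho\,d\omega}{e^{2\pi\tau\omega}+1}.
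\]
Letting $\varepsilon\to0$, we find for the infimum over all photon states of
finite energy
\begin{equation}
\inf\delta m[f_\tau]
=-2\int_0^\infty\frac{\rho(\omega)\,d\omega}{e^{2\pi\tau\omega}+1}.
\label{fermi}
\end{equation}

A heat bath shifts the mass by $2\int d\omega\,\rho\,n(\omega)$, with $n$ the
Bose distribution. The greatest possible reduction is thus given by the thermal
formula with $n$ replaced by minus the {\em Fermi} distribution at the
temperature $1/2\pi\tau$. The optimal squeeze parameter (\ref{planck}) does not
depend on $\rho$. Moreover, the homogeneous state attains the bound at all
$\vec x$ at once, so an additional spatial average cannot improve it.

For the density (\ref{ohm}) of relativistic QED at order $\alpha$,
Eqs.~(\ref{fermi}) and (\ref{homog}) give the minimum and the time dependence in
the optimal state,
\begin{equation}
\inf\delta m[f_\tau]=-\frac{\alpha}{24\pi m\tau^2},\qquad
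\delta m(t)=\frac{\alpha}{12\pi m\tau^2}
\left[1-\frac{3}{\cosh^2(t/\tau)}\right].
\label{oneloop}
\end{equation}
The mean photon number accounts only for the first term in the bracket. Taken
alone, it predicts an average which is twice too large and of the wrong sign.

Next we include radiation reaction to all orders. The dipole model has the
Hamiltonian $(\vec p-e\vec A_g)^2/2m_0+H_{\rm field}$, where $m_0>0$ is the bare
mass and $\vec A_g$ is the potential at the origin, smeared with a real form
factor $g(k)$, $g(0)=1$. The momentum is conserved, and we take $\vec p=0$. The
nonrelativistic form of (\ref{def}) is
$\delta m=(m/2)\langle:\!\vec v^{\,2}\!:\rangle$ with
$\vec v=-e\vec A_g/m_0$. The Heisenberg equations are linear. Splitting
$\vec A_g$ into the incoming and the retarded field gives
\begin{gather*}
{\cal M}(\omega)\,\vec v(\omega)=-e\,g(\omega)\,\vec A_{\rm in}(\omega),\\
{\cal M}(\omega)=m_0+\frac{4\alpha}{3\pi}\int_0^\infty
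\frac{k^2g(k)^2\,dk}{k^2-(\omega+i0)^2},
\end{gather*}
and $m={\cal M}(0)$ is the renormalized mass. Thus $\vec X=(m/2)^{1/2}\vec v$ is
again of the form (\ref{ccr}), with $\vec Y$ multiplied by
$r(\omega)=mg(\omega)/{\cal M}(\omega)$ and $\rho$ by $|r|^2$. The phase of $r$
only changes the phase of the optimal squeezing.

For the form factor $g^2=\Lambda^2/(\Lambda^2+k^2)$ of Ford, Lewis and O'Connell
\cite{flo}, one finds ${\cal M}=(m\Lambda-im_0\omega)/(\Lambda-i\omega)$ and
$m=m_0+2\alpha\Lambda/3$. Therefore
\[
\rho(\omega)=\frac{\alpha\,\omega}{\pi m\,(1+\tau_0^2\omega^2)},\qquad
\tau_0=\frac{m_0}{m\Lambda}=\frac1\Lambda-\frac{2\alpha}{3m}.
\]
Binet's integral for $\Gamma'/\Gamma$, combined with the duplication formula,
reads
\[
\frac{\Gamma'}{\Gamma}\left(z+\frac12\right)-\ln z
=2\int_0^\infty\frac{x\,dx}{(x^2+z^2)(e^{2\pi x}+1)} .
\]
Hence (\ref{fermi}) yields, to all orders in $\alpha$ and for every $\tau$,
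\begin{equation}
\inf\delta m[f_\tau]=-\frac{\alpha}{\pi m\tau_0^2}
\left[\frac{\Gamma'}{\Gamma}\left(\frac{\tau}{\tau_0}+\frac12\right)
-\ln\frac{\tau}{\tau_0}\right].
\label{digamma}
\end{equation}
For $\tau\gg\tau_0$ the bracket behaves as $\tau_0^2/24\tau^2$, and the minimum
(\ref{oneloop}) is recovered with the renormalized mass.

The same argument covers other linear models, such as a charge near mirrors or
in a harmonic trap, whenever the integrals converge. It also covers light
restricted to a band of frequencies or a cone of directions, since unexcited
modes drop out of normal-ordered expectation values. In these cases
$\frac13\delta_{ij}\rho$ is replaced by a matrix $\rho_{ij}(\omega)$, and
(\ref{sos}) holds with $\rho$ its trace. If the matrix is real, it can be
diagonalized by a rotation at each $\omega$, and squeezing each component
according to (\ref{planck}) again attains the bound.

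We turn to the second result, for which we return to (\ref{ohm}), admit a
general weight and limit the field energy. Write $\vec X=\sqrt\kappa\,\vec J$
with $\kappa=4\alpha/3m$. Then
\begin{gather*}
J_i(t)=\int_0^\infty d\omega\sqrt{\frac{\omega}{4\pi}}
\left[c_i(\omega)e^{-i\omega t}+{\rm h.c.}\right],\\
[J_i(t),J_j(t')]=\frac i2\,\delta_{ij}\,\delta'(t-t') .
\end{gather*}
These are three chiral currents; the corresponding property of the massless
scalar field on a time axis is known \cite{bdl}. The pair terms drop out of the
integral over all times, which leaves
\begin{equation}
\int dt\,\delta m(t)=\kappa E_{\rm dip},\qquad
E_{\rm dip}=\sum_i\int_0^\infty d\omega\,\omega\,
\langle c_i^\dagger c_i\rangle .
\label{sum}
\end{equation}
The energy $E_{\rm dip}$ in the dipole waves is at most the total field energy.

We can now use Flanagan's reparametrization of time \cite{flanagan}. Let $F>0$
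be smooth and tend to a constant $F_\infty>0$, with $F-F_\infty$ and all its
derivatives integrable. Put
\[
U(t)=\int_0^t\frac{dt'}{F(t')},\qquad
b_i(\nu)=\frac{1}{\sqrt{\pi\nu}}\int dt\,J_i(t)\,e^{i\nu U(t)},\qquad\nu>0 .
\]
The commutator of $\int J_ih\,dt$ with $\int J_ik\,dt$ is
$(i/2)\int h\dot k\,dt$, which is invariant under reparametrizations. So the
$b_i$ arise from the $c_i$ by a Bogoliubov transformation. With
$\theta=\nu U(t)+\omega t$, and using $\int\dot\theta\,e^{i\theta}dt=0$, the
coefficient of $c_i^\dagger(\omega)$ in $b_i(\nu)$ is
\[
\beta(\nu,\omega)=\frac{\sqrt{\nu\omega}}{2\pi(\omega+\nu/F_\infty)}
\int dt\left(\frac1{F_\infty}-\frac1{F(t)}\right)e^{i\theta}.
\]
It is bounded. Since $\dot\theta\ge{\rm const}\cdot(\nu+\omega)$, repeated
integration by parts shows that it falls off faster than any power of
$\nu+\omega$. By Shale's theorem \cite{shale}, a Bogoliubov transformation with
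square integrable $\beta$ is unitarily implemented. There is thus a unique state
$\Psi_F$ which is annihilated by all $b_i(\nu)$ and has no photons in the other
partial waves. It is a multimode squeezed vacuum, and by the decay of $\beta$
its energy is finite.

The product $:\!\vec J(t)\cdot\vec J(t')\!:$ is symmetric in $t$ and $t'$.
Against it, the kernel $\pi^{-1}\int_0^\infty d\nu\,e^{-i\nu[U(t)-U(t')]}$ acts
as $\delta(U(t)-U(t'))=F(t)\delta(t-t')$. Therefore
\begin{equation}
\int dt\,F(t):\!\vec J(t)^2\!:\;=\sum_i\int_0^\infty d\nu\,\nu\,
b_i^\dagger b_i-3\iint d\nu\,d\omega\,\nu\,|\beta|^2 ,
\label{flan}
\end{equation}
and $\Psi_F$ minimizes $\int F\,\delta m\,dt$. In this state
\[
\langle\vec J(t)\cdot\vec J(t')\rangle
=-\frac{3}{4\pi}\,\frac{\dot U(t)\dot U(t')}{[U(t)-U(t')-i0]^2}.
\]
Subtract the vacuum expression, which is the case $U=t$, and let $t'\to t$. The
limit is $-1/8\pi$ times the Schwarzian derivative of $U$. With $y=\sqrt F$,
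that derivative is $-2\ddot y/y$. Together with (\ref{sum}), this gives the
shift and the energy in $\Psi_F$,
\begin{equation}
\delta m(t)=\frac{\alpha}{3\pi m}\,\frac{\ddot y}{y},\qquad
E=\frac1{4\pi}\int dt\,\frac{\dot y^2}{y^2}.
\label{profile}
\end{equation}

Now let $f\ge0$ be a nonzero weight. Choose $F=|f+\lambda|$, where either
$\lambda>0$ or $\lambda<-\max f$. Then $\dot y/y=\dot f/[2(f+\lambda)]$. After
an integration by parts, (\ref{profile}) shows that the energy and the average
shift in $\Psi_F$ are
\begin{align}
E_\lambda&=\frac1{16\pi}\int dt\,\frac{\dot f^2}{(f+\lambda)^2},
\label{energy}\\
\delta m_\lambda&=-\frac{\alpha}{12\pi m}\int dt\,
\frac{\dot f^2\,(f+2\lambda)}{(f+\lambda)^2}.
\label{extreme}
\end{align}
By (\ref{sum}) and (\ref{flan}), every state of finite energy satisfies
\begin{equation}
{\rm sgn}(\lambda)\left(\delta m[f]-\delta m_\lambda\right)
\ge\kappa|\lambda|\,(E_\lambda-E_{\rm dip}).
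\label{trade}
\end{equation}
Hence, {\em among all states of mean energy at most $E_\lambda$, the value
$\delta m_\lambda$ is the minimum of $\delta m[f]$ if $\lambda>0$, and the
maximum if $\lambda<-\max f$.} Equality requires $E_{\rm dip}=E_\lambda$ and
$\langle b_i^\dagger b_i\rangle=0$. The squeezed vacuum $\Psi_F$ is therefore
the only extremal state. Mixtures fill the interval between the two extremes.

It remains to see which energies occur. On each branch, $E_\lambda$ is
continuous and strictly monotonic, and it vanishes as $|\lambda|\to\infty$. As
$\lambda\uparrow-\max f$, the function $\ln y$ diverges at the maximum of $f$
but stays bounded where $f<\max f$. The Schwarz inequality then gives
$E_\lambda\to\infty$, so the maximum is determined for every energy. As
$\lambda\downarrow0$, $E_\lambda$ tends to a limit $E_*$, which may be infinite.
In this limit (\ref{trade}) gives, by monotone convergence,
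\begin{equation}
\delta m[f]\ge-\frac{\alpha}{12\pi m}\int_{f>0}dt\,\frac{\dot f^2}{f}.
\label{free}
\end{equation}
The states $\Psi_F$ approach this value, so it is the infimum for all energies
$E\ge E_*$.

The limiting case (\ref{free}) is Flanagan's inequality carried over to the
electron. Its constant is the vector analogue of the one conjectured in
\cite{ffr}, and is $2/3$ of what the method of \cite{eveson} gives. For
$f=f_\tau$ one has $\int\dot f^2/f\,dt=1/2\tau^2$, which confirms
(\ref{oneloop}) by a different route.

For the Lorentzian $f=\tau/[\pi(t^2+\tau^2)]$ the whole range is elementary.
Here $f+\lambda=\lambda(t^2+\tau_1^2)/(t^2+\tau^2)$ with
$\tau_1^2=\tau^2+\tau/\pi\lambda$. The integrals follow from
$\int t^2dt/[(t^2+\tau^2)(t^2+\tau_1^2)]=\pi/(\tau+\tau_1)$ and its derivatives
with respect to $\tau^2$. In terms of $z=(\tau_1-\tau)/(\tau_1+\tau)$,
\begin{equation}
E_\lambda=\frac{z^2}{4\tau(1+z)},\qquad
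\delta m_\lambda=-\frac{\alpha}{24\pi m\tau^2}\,\frac{z\,(4-3z+z^2)}{1+z}.
\label{lorentz}
\end{equation}
The maximum belongs to $-1<z<0$ and the minimum to $0<z<1$, with
$E_*=1/8\tau$. For $E\tau\ll1$ the two extremes are
$\pm\alpha\sqrt{E\tau}/(3\pi m\tau^2)$. By contrast, mixtures of coherent states
have $\delta m(t)\ge0$, and (\ref{sum}) confines them to
$0\le\delta m[f]\le4\alpha E/(3\pi m\tau)$. At low energy the largest shift thus
exceeds the classical limit by the unbounded factor $1/(4\sqrt{E\tau})$.

One can also ask how long a reduction can last; the following argument is that
of Fewster and Teo \cite{teo}. Suppose that $\delta m(t)\le-D$ for $|t|\le L/2$.
Insert $f=h^2$ in (\ref{free}), with $h$ supported in this interval, and let $h$
approach $\cos(\pi t/L)$. This gives
\begin{equation}
D\le\frac{\pi\alpha}{3mL^2}.
\label{plateau}
\end{equation}
Every smaller depth occurs. Take $y=\cos\mu t$ on the interval, with
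$\mu<\pi/L$, and continue it to a smooth positive function equal to $1$ for
large $|t|$. By (\ref{profile}), the shift in $\Psi_{y^2}$ is
$-\alpha\mu^2/3\pi m$ throughout the interval.

The bounds (\ref{energy})--(\ref{plateau}) remain valid to all orders in the
dipole model of (\ref{digamma}), although they need not be attained there. In
that model $|r|\le1$. The normal-ordered correlations of $r\vec Y$ are then
those of $\vec Y$ behind a beam splitter with amplitude transmission $r(\omega)$
and vacuum in the other port. The transmitted light is an admissible state with
no more energy than the incoming one.

For $\tau=1$~fs, (\ref{oneloop}) amounts to
$\delta m/m\approx-1.6\times10^{-16}$. No state of light gives a more negative
average at this order.

Two limitations should be kept in view. The relativistic statements concern the
term of order $\alpha$, and they describe the electron only while the shift is
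small compared with $m$. The statements to all orders concern the dipole model,
which omits recoil, spin and pair creation. Whether a state-independent bound
such as (\ref{fermi}) survives in full QED beyond order $\alpha$ is left open.

\end{document}
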